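\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bl}{\mathbf l}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\mathrm{PF}}
\newcommand{\miss}{\mathrm{miss}}

\title{The Growth of the Submodular Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

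\begin{document}

\begin{abstract}
We determine the order of growth of the number of extreme rays of the cone of submodular functions on an $n$-element set, that is, of the number of indecomposable generalized permutohedra. This number is $2^{(\tau+o(1))2^n}$ for a constant $\tau$ with $2\le\tau\le3$, which improves both of the earlier bounds $2^{2^{n-2}}$ and $n^{2^n}$. The upper bound is a volume estimate. For the lower bound and the existence of $\tau$, we glue small submodular functions along contractions of a Boolean lattice. The same tools show that generalized permutohedra have $2^{\Theta(2^n)}$ normal fans, and that the largest ratio of two edge lengths of an indecomposable one is $2^{\Theta(2^n)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real function on the subsets of $[n]=\{1,\dots,n\}$, where $n\ge2$. We call $f$ \emph{submodular} if $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S$ and $T$, and \emph{modular} if equality always holds. Modulo modular functions, the submodular functions form a pointed polyhedral cone $\C_n$ of dimension
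\[D=2^n-n-1.\]
Its faces correspond to the normal fans of generalized permutohedra in $\R^n$. Its rays correspond, up to translation and scaling, to those generalized permutohedra that have no nontrivial Minkowski decomposition. We write $t_n$ for the number of rays of $\C_n$ and $\nu_n$ for the number of all its faces.

The problem of understanding these rays goes back to Edmonds \cite{Ed} and Shapley \cite{Sh}. The values $t_2=1$, $t_3=5$, $t_4=37$ and $t_5=117978$ are known \cite{Sh,SBK}, and $t_6$ has been estimated by Csirmaz and Csirmaz \cite{CC}. Nguyen \cite{Ng} proved that connected matroids give rays, so $\log t_n$ has order at least $2^n/n^{3/2}$. Haiman and Yao \cite{HY} gave doubly exponential upper bounds on the number of rays and on the size of their integer generators. The best bounds on $t_n$ that we know of are those of Loho, Padrol and Poullot \cite{LPP}:
\[2^{2^{n-2}}\le t_n\le n^{2^n}.\]
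They leave the order of magnitude of $\log t_n$ open.

The symmetric case is completely understood. Symmetric polymatroids are the parking function polytopes of Liu and Thawinrak \cite{LT}, who describe their normal fans by contractions of preorders. They show that the fan depends only on which coefficients vanish in a Minkowski decomposition into the polymatroids with rank functions $\min(|S|,k)$. Our construction in the non-symmetric setting has some similar features. A normal fan is recorded by a pattern of vanishing edge lengths, contractions are used to prescribe the pattern, and truncated rank functions make it rigid.

\medskip\noindent\textbf{Main contributions.} Our first result settles the order of growth and improves both bounds above.

\begin{thm}\label{thm:main}
The limit $\tau=\lim_{n\to\infty}2^{-n}\log_2t_n$ exists and satisfies $2\le\tau\le3$. The limit $\lim_{n\to\infty}2^{-n}\log_2\nu_n$ also exists, and it lies between $\tau$ and $4$.
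\end{thm}

In particular, $4^{(1-o(1))2^n}\le t_n\le8^{2^n}$. We do not determine the exact value of $\tau$. The main tool is Theorem \ref{thm:transfer}, which turns the vertices of one fixed polyhedron into rays of $\C_n$ for all large $n$, with asymptotically no loss in the exponent.

Our second result measures how complicated a single ray can be. Let $\kappa_n$ be the largest ratio of two edge lengths of an indecomposable generalized permutohedron in $\R^n$.

\begin{thm}\label{thm:size}
There is a constant $c>0$ such that $2^{c2^n}\le\kappa_n\le2^{2^n}$ for all large $n$.
\end{thm}

\subsection*{Paper organization}
Section \ref{sec:prelim} collects the facts about rays that we need, and Section \ref{sec:upper} proves the upper bounds. Section \ref{sec:stack} introduces our gluing construction, which Section \ref{sec:transfer} uses to prove the transfer theorem. The proofs of Theorems \ref{thm:main} and \ref{thm:size} are completed in Sections \ref{sec:growth} and \ref{sec:edges}. The last section restates the results for polymatroids and conditional independence.

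\section{Preliminaries}\label{sec:prelim}

\subsection{Squares and normal fans}
Let $f$ be a function on the subsets of a finite set. For $i\notin S$, put
\[\partial_if(S)=f(S\cup i)-f(S).\]
A \emph{square} $\sigma=(ij|S)$ consists of two distinct elements $i,j$ and a set $S$ containing neither. We put
\[\delta_\sigma f=\partial_if(S)-\partial_if(S\cup j)=f(S\cup i)+f(S\cup j)-f(S)-f(S\cup i\cup j),\]
and call $\sigma$ \emph{tight} for $f$ if $\delta_\sigma f=0$. A function is submodular if and only if all $\delta_\sigma f$ are nonnegative, that is, if and only if each $\partial_if$ is nonincreasing. The modular functions are spanned by the constants and the functions $\one_i$, where $\one_i(S)$ is $1$ if $i\in S$ and $0$ otherwise. We write $f\equiv g$ if $f-g$ is modular.

We recall the standard dictionary with polytopes \cite{Po,PRW,MPSSW}. A submodular function $f$ on $[n]$ with $f(\emptyset)=0$ defines the generalized permutohedron
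\[P(f)=\Big\{x\in\R^n\ \Big|\ \sum_{i\in[n]}x_i=f([n])\text{ and }\sum_{i\in S}x_i\le f(S)\text{ for all }S\Big\}.\]
Each ordering of $[n]$ selects a vertex of $P(f)$. Swapping two consecutive elements $i,j$ that are preceded by the set $S$ moves this vertex by $\pm\delta_{(ij|S)}f\cdot(\be_i-\be_j)$. Hence the positive numbers $\delta_\sigma f$ are the edge lengths of $P(f)$, up to the factor $\sqrt2$. The normal fan of $P(f)$, the set of tight squares, and the smallest face of $\C_n$ containing $f$ all determine one another.

\begin{ex}
For $\bu=(u_1,\dots,u_n)$ with $0\le u_1\le\dots\le u_n$, the parking function polytope $\pf(\bu)$ is the polymatroid whose rank function sends $S$ to the sum of the $|S|$ largest entries of $\bu$ \cite{LT}. Here $\delta_{(ij|S)}=u_{n-|S|}-u_{n-|S|-1}$, so the tight squares record the repeated entries of $\bu$.
\end{ex}

\subsection{Extreme functions}
For a submodular function $f$, let
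\[L(f)=\{\psi\mid\delta_\sigma\psi=0\text{ for every square $\sigma$ that is tight for }f\}.\]
Modulo modular functions, this is the linear span of the smallest face containing $f$. So $f$ spans a ray if and only if it is not modular and every $\psi\in L(f)$ satisfies $\psi\equiv\lambda f$ for some $\lambda\in\R$. We then call $f$ \emph{extreme}.

The functions that we construct will be rigid on only some of their squares. The next lemma shows that this is enough.

\begin{lem}\label{lem:extract}
Let $f$ be submodular, and let $\cU$ be a set of squares that are not all tight for $f$. Suppose that for each $\psi\in L(f)$ there is a $\lambda$ with $\delta_\sigma\psi=\lambda\delta_\sigma f$ for all $\sigma\in\cU$. Then some extreme function $f'$ satisfies $\delta_\sigma f'=\delta_\sigma f$ for all $\sigma\in\cU$.
\end{lem}

\begin{proof}
Write $f$ as a sum of extreme functions. Each summand lies in $L(f)$, and the corresponding numbers $\lambda$ add up to $1$. Choose a summand with $\lambda>0$ and divide it by $\lambda$.
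\end{proof}

Our rigid building blocks extend the functions $\min(|S|,k)$. They are obtained by the classical operations of adding free elements and truncating.

\begin{lem}\label{lem:trunc}
Let $r$ be a nondecreasing integer-valued submodular function on $E$ with $r(\emptyset)=0$. Let $s\ge\max(r(E),1)$ be an integer, and let $X$ be a set disjoint from $E$ with $|X|>s$. Then
\[F(S\cup A)=\min\big(r(S)+|A|,\,s\big)\qquad(S\subseteq E,\ A\subseteq X)\]
is extreme.
\end{lem}

\begin{proof}
Put $\rho(S\cup A)=r(S)+|A|$. Then $\partial_eF=\min(\partial_e\rho,\max(s-\rho,0))$ is nonincreasing, so $F$ is submodular. It is not modular, because $1\le s<|X|$.

Let $\psi\in L(F)$. After subtracting a modular function, we may assume that $\psi$ vanishes on $E\cup X$ and on every set obtained from it by deleting one element. Each square $(ee'|Z)$ with $\rho(Z)\ge s$ is tight for $F$. By downward induction, $\psi(Z)=0$ whenever $\rho(Z)\ge s$.

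Each square $(xe|Z)$ with $x\in X$ and $\rho(Z\cup x\cup e)\le s$ is tight as well. Putting $c_x=\partial_x\psi(\emptyset)$, we obtain
\[\psi(S\cup A)=\psi(S)+\sum_{x\in A}c_x\qquad\text{whenever }r(S)+|A|\le s.\]
This expression vanishes for $S=\emptyset$ and every $A$ of size $s$, so all the $c_x$ have a common value $c$. Taking $|A|=s-r(S)$ gives $\psi(S)=c(r(S)-s)$. Hence $\psi=c(F-s)$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The first part of the next proposition is a packing argument, in the spirit of B\'ar\'any's bound on the number of facets of a $0/1$-polytope (see \cite{Zi}). The second part is the usual determinant estimate.

\begin{prop}\label{prop:upper}
The cone $\C_n$ has at most $\binom Dk8^D$ faces of dimension $k$. In particular, $t_n\le D\,8^D$ and $\nu_n\le16^D$. Moreover, $\kappa_n\le2^D$.
\end{prop}

\begin{proof}
Each class modulo modular functions has a unique representative that vanishes on all sets of size at most one. This identifies the ambient space of $\C_n$ with $\R^D$. In these coordinates $\delta_\sigma f=\ba_\sigma\cdot f$, where $\ba_\sigma$ has at most four nonzero entries, each equal to $\pm1$. The vectors $\ba_\sigma$ generate the dual cone $\C_n^*$. This cone is full-dimensional because $\C_n$ is pointed, and it is pointed because $-\binom{|S|}2$ is an interior point of $\C_n$.

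Triangulate $\C_n^*$ into simplicial cones generated by vectors $\ba_\sigma$. To each maximal cone associate the convex hull of its $D$ generators and the origin. These lattice simplices have disjoint interiors, and each has volume at least $1/D!$. They all lie in the cross-polytope $\{x\mid\|x\|_1\le4\}$, whose volume is $8^D/D!$. So the triangulation has at most $8^D$ maximal cones.

A $k$-dimensional face of $\C_n$ is dual to a $(D-k)$-dimensional face of $\C_n^*$. The latter contains a $(D-k)$-dimensional cone of the triangulation and is determined by it. There are at most $\binom Dk8^D$ such cones.

Finally, let $f$ be extreme, and choose tight squares $\sigma_1,\dots,\sigma_{D-1}$ whose vectors are linearly independent. Up to a factor independent of $\sigma$, the number $\delta_\sigma f$ equals the integer $\det(\ba_{\sigma_1},\dots,\ba_{\sigma_{D-1}},\ba_\sigma)$. By Hadamard's inequality, this integer has absolute value at most $2^D$.
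\end{proof}

\section{Stacks and contractions}\label{sec:stack}

We now work on a ground set $[m]\sqcup Y$. For a function $\psi$ on its subsets and for $A\subseteq Y$, the \emph{fiber} $\psi_A$ is the function $S\mapsto\psi(S\cup A)$ on the subsets of $[m]$. Loho, Padrol and Poullot \cite{LPP} build rays out of two fibers, which is the case $|Y|=1$. We glue many fibers at once, and control their interaction in each direction $i\in[m]$ separately.

We write $A\lessdot A^+$ if $A^+$ is obtained by adding one element of $Y$ to $A$.

\begin{defn}\label{def:stack}
A \emph{stack} over $Y$ consists of submodular functions $g_A$ on $[m]$, one for each $A\subseteq Y$, and nonincreasing functions $h_1,\dots,h_m\colon2^Y\to\Z$, subject to the following condition. Call $A\lessdot A^+$ an \emph{$i$-tie} if $h_i(A)=h_i(A^+)$. Then every $i$-tie must satisfy
\begin{equation}\label{eq:tie}
\partial_ig_A(S)\ge\partial_ig_{A^+}(S)\qquad\text{for all }S\subseteq[m]\setminus i.
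\end{equation}
A set $S$ for which equality holds is a \emph{contact} of the tie.

Suppose that a decomposition $Y=X\sqcup Y'$ is also given. A set $G\subseteq Y'$ is a \emph{slab} if every $h_i$ is constant on $\{G\cup A'\mid A'\subseteq X\}$ and the function $F_G(S\cup A')=g_{G\cup A'}(S)$ on $[m]\sqcup X$ is submodular.
\end{defn}

\begin{rem}
In the language of \cite{PRW,LT}, contracting the $i$-ties in the Hasse diagram of $(2^Y,\supseteq)$ gives a preorder, and $h_i$ lies in the relative interior of its preorder cone. A stack therefore specifies one contraction of the Boolean lattice for each direction.
\end{rem}

\begin{lem}\label{lem:glue}
For every stack and every decomposition $Y=X\sqcup Y'$, there is a submodular function $f$ on $[m]\sqcup Y$ such that $f_A\equiv g_A$ for all $A$, and such that every $\psi\in L(f)$ has the following properties.
\begin{enumerate}
\item We have $\psi_A\in L(g_A)$ for all $A\subseteq Y$.
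\item If $S$ is a contact of an $i$-tie $A\lessdot A^+$, then $\partial_i\psi_A(S)=\partial_i\psi_{A^+}(S)$.
\item If $G$ is a slab, then the function $S\cup A'\mapsto\psi(S\cup G\cup A')$ lies in $L(F_G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi(A)=0$ if $A\cap Y'$ is a slab, and $\chi(A)=1$ otherwise. Define
\begin{align*}
f(S\cup A)={}&g_A(S)+M_1\sum_{i\in S}h_i(A)-M_2\,\chi(A)\binom{|A\cap X|}2\\
&-M_3\left[\binom{|A|}2-\binom{|A\cap X|}2\right],
\end{align*}
where $M_1,M_2,M_3$ are chosen large, in this order. Clearly $f_A\equiv g_A$. This handles the squares with both directions in $[m]$, and gives (1).

For $i\in[m]$ and $y\in Y$, the square $(iy|S\cup A)$ has the value
\[\partial_ig_A(S)-\partial_ig_{A\cup y}(S)+M_1\big(h_i(A)-h_i(A\cup y)\big).\]
On an $i$-tie this is nonnegative by \eqref{eq:tie}, and it vanishes at the contacts, which gives (2). On all other pairs it is positive once $M_1$ is large.

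If $G$ is a slab, then $S\cup A'\mapsto f(S\cup G\cup A')$ differs from $F_G$ by a modular function. This gives (3), and handles the squares with both directions in $X$ that lie over a slab. For any other square with both directions in $X$, the last two terms of $f$ contribute $M_2$ and $0$, so its value is positive once $M_2$ is large. Each remaining square has both directions in $Y$ and at least one in $Y'$. The last term contributes $M_3$ to it, so its value is positive once $M_3$ is large.
\end{proof}

\begin{cor}\label{cor:scale}
In Lemma \ref{lem:glue}, suppose that an $i$-tie $A\lessdot A^+$ has contacts $S,S'$ with $\partial_ig_A(S)\ne\partial_ig_A(S')$. If $\psi\in L(f)$ satisfies $\psi_A\equiv\lambda g_A$ and $\psi_{A^+}\equiv\lambda^+g_{A^+}$, then $\lambda=\lambda^+$.
\end{cor}

\begin{proof}
The quantity $\partial_ig(S)-\partial_ig(S')$ does not change when a modular function is added to $g$. It has the same nonzero value on $g_A$ and $g_{A^+}$. By (2), it also has the same value on $\psi_A$ and $\psi_{A^+}$.
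\end{proof}

\section{From vertices to rays}\label{sec:transfer}

\begin{defn}
Let $m\ge3$. A \emph{slope bound} on $[m]$ is a tuple $\bl=(l_1,\dots,l_m)$ of nonincreasing functions $l_i\colon2^{[m]\setminus i}\to\Z$. It defines the polyhedron
\[\Pi(\bl)=\{g\text{ submodular on }[m]\mid g(\emptyset)=0\text{ and }\partial_ig\le l_i\text{ for all }i\}.\]
\end{defn}

The rest of this section proves the following theorem.

\begin{thm}\label{thm:transfer}
If $\Pi(\bl)$ has $v\ge1$ vertices, then
\[\liminf_{n\to\infty}2^{-n}\log_2t_n\ge2^{-m}\log_2v.\]
\end{thm}

We will build a stack in which almost all fibers are freely chosen vertices of $\Pi(\bl)$. The few remaining fibers form a rigid frame that imposes the slope bounds on the others.

After translating $\Pi(\bl)$ by a modular function, we may assume that $l_i([m]\setminus i)=0$ for all $i$.

\begin{lem}\label{lem:ref}
There are an integer $K\ge1$ and nondecreasing integer-valued submodular functions $r_1,\dots,r_m$ on $[m]$, with $r_i(\emptyset)=0$, such that for all $i$ and $j$
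\[\partial_ir_i=l_i,\qquad\partial_jr_i([m]\setminus j)=0,\qquad\max_{j'\ne i}\partial_{j'}r_i(\emptyset)=K.\]
\end{lem}

\begin{proof}
Start with the function $\one_i(S)\,l_i(S\setminus i)-M\binom{|S\setminus i|}2$. It is submodular for a large integer $M$, since $l_i$ is nonincreasing. Add integer multiples of the $\one_j$ with $j\ne i$ so that $\partial_j$ vanishes at $[m]\setminus j$. The result is nondecreasing.

Now consider adding $\min(|S\setminus i|,1)$. This raises $\partial_j$ at $\emptyset$ by one for each $j\ne i$. It does not change $\partial_i$, and since $m\ge3$ it does not change $\partial_j$ at $[m]\setminus j$. Adding suitable multiples of this function, we reach any sufficiently large $K$.
\end{proof}

Let $s=\max_ir_i([m])$, and let $X$ be a set of size $s+1$. By Lemma \ref{lem:trunc}, the functions
\[r_0(S)=K\min(|S|,m-1)\qquad\text{and}\qquad F_i(S\cup A')=\min(r_i(S)+|A'|,s)\]
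are extreme on $[m]$ and on $[m]\sqcup X$, respectively.

\subsection{The frame}
To make the frame sparse but adjacent to almost everything, we use the tribes construction of Ben-Or and Linial \cite{BL}. Fix an integer $b\ge2$, and put $k=\lceil2^b/\sqrt b\rceil$. Let $n\ge m+|X|+mkb$, and let $Y=X\sqcup Y'$ have $n-m$ elements. Choose $mk$ disjoint \emph{blocks} of size $b$ in $Y'$, and give $k$ of them \emph{type} $i$ for each $i\in[m]$.

For $A\subseteq Y$, let $\miss(A)$ be the set of types of the blocks that are disjoint from $A$. This set shrinks as $A$ grows. We partition $2^Y$ into the families
\[\cO=\{\miss(A)=\emptyset\},\qquad\cZ_i=\{\miss(A)=\{i\}\},\qquad\cB=\{|\miss(A)|\ge2\}.\]
Choose one block $B_i$ of each type $i$, and put
\[G_i=Y'\setminus B_i,\qquad\cG_i=\{G_i\cup A'\mid A'\subseteq X\},\qquad\cZ_i^\circ=(\cZ_i\setminus\cG_i)\cup\{G_i\}.\]
Note that $\cG_i\subseteq\cZ_i$, and that a set covering a member of $\cG_i$ lies in $\cG_i\cup\cO$. Define
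\[g_A=\begin{cases}
\text{an arbitrary vertex of }\Pi(\bl)&\text{if }A\in\cO,\\
r_i&\text{if }A\in\cZ_i\setminus\cG_i,\\
S\mapsto F_i(S\cup(A\cap X))&\text{if }A\in\cG_i,\\
r_0&\text{if }A\in\cB.
\end{cases}\]
Thus $g_A=r_i$ for every $A\in\cZ_i^\circ$. With $J=|X|+1$ and $w(A)=J|A\cap Y'|+|A\cap X|$, define
\[h_i(A)=\begin{cases}
1&\text{if }\miss(A)\not\subseteq\{i\},\\
-w(A)-J&\text{if }A\in\cZ_i\setminus\cG_i,\\
-w(G_i)-J&\text{if }A\in\cG_i,\\
-w(A)&\text{if }A\in\cO.
\end{cases}\]

\begin{lem}\label{lem:isstack}
These data form a stack in which each $G_i$ is a slab with $F_{G_i}=F_i$. The $i$-ties are exactly the pairs $A\lessdot A^+$ of the following three kinds.
\begin{enumerate}
\item[(T1)] Both sets lie in $\cB\cup\bigcup_{j\ne i}\cZ_j$.
\item[(T2)] Both sets lie in $\cG_i$.
\item[(T3)] We have $A\in\cZ_i^\circ$ and $A^+\in\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
The family in (T1) is closed under taking subsets. The function $h_i$ equals $1$ on it and is at most $0$ elsewhere. Also, $h_i$ is constant on $\cG_i$, and it is strictly decreasing on each of $\cO$ and $\cZ_i\setminus\cG_i$. Three kinds of pairs $A\lessdot A^+$ remain.
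\begin{itemize}
\item If $A\in\cZ_i\setminus\cG_i$ and $A^+\in\cG_i$, then $w(A)\le w(G_i)-J+|X|<w(G_i)$, so $h_i(A)>h_i(A^+)$.
\item If $A\in\cZ_i\setminus\cG_i$ and $A^+\in\cO$, then $w(A^+)=w(A)+J$, so $h_i(A)=h_i(A^+)$.
\item If $A\in\cG_i$ and $A^+\in\cO$, then $h_i(A)-h_i(A^+)=|A\cap X|$, which vanishes only for $A=G_i$.
\end{itemize}
So $h_i$ is nonincreasing and has the stated ties.

We now check \eqref{eq:tie}. For (T3), it is the slope bound $\partial_ir_i=l_i\ge\partial_ig_{A^+}$. For (T2), it follows from the submodularity of $F_i$. For (T1), there are three cases.
\begin{itemize}
\item If both sets lie in $\cB$, the two fibers are equal.
\item If both sets lie in $\cZ_j$, either the fibers are equal or the inequality follows from the submodularity of $F_j$, whose fiber over $\emptyset$ is $r_j$.
\item If $A\in\cB$ and $A^+\in\cZ_j$, then $\partial_ig_{A^+}\le\partial_ir_j\le\partial_ir_0$. The last step uses Lemma \ref{lem:ref} and the fact that $\partial_ir_0$ equals $0$ at $[m]\setminus i$ and $K$ elsewhere.
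\end{itemize}
Finally, every $h_j$ is constant on $\cG_i$, so $G_i$ is a slab.
\end{proof}

\subsection{Rigidity}
Call $A\in\cO$ \emph{good} if, for every $i$, some block of type $i$ meets $A$ in exactly one element. Let $f$ be the function obtained from our stack by Lemma \ref{lem:glue}.

\begin{lem}\label{lem:rigid}
For every $\psi\in L(f)$ there is a $\lambda$ such that $\psi_\emptyset\equiv\lambda r_0$ and $\psi_A\equiv\lambda g_A$ for all good $A$.
\end{lem}

\begin{proof}
\emph{The family $\cB$.} Since $r_0$ is extreme, $\psi_\emptyset\equiv\lambda r_0$ for some $\lambda$. A covering pair inside $\cB$ is a tie in every direction, with contact everywhere. As $\cB$ is closed under taking subsets, $\psi_A\equiv\lambda r_0$ for all $A\in\cB$.

\emph{The families $\cZ_i^\circ$.} Since $G_i$ is a slab and $F_i$ is extreme, $\psi_{G_i}\equiv\lambda_ir_i$ for some $\lambda_i$. A covering pair $A\lessdot A^+$ inside $\cZ_i^\circ$ is a $j$-tie for every $j\ne i$, with contact everywhere. So $\psi_A-\psi_{A^+}$ depends only on whether $S$ contains $i$, and is therefore modular.

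Every member of $\cZ_i^\circ$ is joined to $G_i$ by a path of covering pairs inside $\cZ_i^\circ$: delete the elements of $X$, then delete those of $B_i$, and then add the missing elements of $G_i$. Hence $\psi_A\equiv\lambda_ir_i$ for all $A\in\cZ_i^\circ$.

\emph{The scales agree.} Choose $j\ne i$ with $\partial_jr_i(\emptyset)=K$, and choose $y\in B_j$. Then $A=G_i\setminus B_j$ lies in $\cB$, and $A\cup y$ lies in $\cZ_i^\circ$. This pair is a $j$-tie with contacts $\emptyset$ and $[m]\setminus j$, at which $\partial_jr_0$ equals $K$ and $0$. Corollary \ref{cor:scale} gives $\lambda_i=\lambda$.

\emph{The good sets.} Let $A$ be good. For each $i$, let $y_i$ be the only element of $A$ in some block of type $i$. Then $A\setminus y_i$ lies in $\cZ_i$. It does not lie in $\cG_i$, because it meets a block of another type in exactly one element. So $A\setminus y_i\lessdot A$ is an $i$-tie of kind (T3), and $\partial_i\psi_{A\setminus y_i}=\lambda l_i+c_i$ for a constant $c_i$. By Lemma \ref{lem:glue}(2),
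\[\partial_i\psi_A(S)=\lambda l_i(S)+c_i\qquad\text{whenever }\partial_ig_A(S)=l_i(S).\]
Consider the function
\[\phi=\psi_A-\psi_A(\emptyset)-\sum_ic_i\one_i-\lambda g_A.\]
It vanishes at $\emptyset$, it lies in $L(g_A)$, and $\partial_i\phi(S)=0$ whenever $\partial_ig_A(S)=l_i(S)$. So $\phi$ satisfies the homogeneous form of every constraint of $\Pi(\bl)$ that holds with equality at $g_A$. Since $g_A$ is a vertex, $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Apply Lemma \ref{lem:extract}, taking for $\cU$ the squares of the fibers over $\emptyset$ and over the good sets. By Lemma \ref{lem:rigid}, we obtain an extreme function $f'$ on $n$ elements with $f'_\emptyset\equiv r_0$ and $f'_A\equiv g_A$ for all good $A$. The first condition fixes the scale of $f'$. So the ray of $f'$ determines each of these $g_A$ up to a modular function.

In fact, the ray determines $g_A$ itself. A vertex $g$ of $\Pi(\bl)$ satisfies $\max_S(\partial_ig(S)-l_i(S))=0$ for every $i$, since otherwise $g\pm\varepsilon\one_i$ would lie in $\Pi(\bl)$ for small $\varepsilon$. Hence two distinct vertices never differ by a modular function.

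It follows that $t_n\ge v^{\theta2^{n-m}}$, where $\theta$ is the proportion of good sets in $2^Y$. A union bound gives
\[\theta\ge1-mk2^{-b}-m(1-b2^{-b})^k.\]
The right side does not depend on $n$, and it tends to $1$ as $b\to\infty$.
\end{proof}

\section{The growth rate}\label{sec:growth}

We apply Theorem \ref{thm:transfer} to two slope bounds. The first recovers the rays of $\C_m$, and the second is generic.

\begin{prop}\label{prop:self}
For every $m\ge3$, there is a slope bound $\bl$ on $[m]$ such that $\Pi(\bl)$ has at least $t_m/m$ vertices.
\end{prop}

\begin{proof}
Let $l_1$ equal $0$ at $[m]\setminus1$ and $1$ elsewhere, and let $l_i=0$ for $i\ge2$. An extreme function $g$ has some nonconstant $\partial_ig$. By symmetry, $\partial_1g$ is nonconstant for at least $t_m/m$ rays. Each such ray has a representative with
\[g(\emptyset)=0,\qquad\partial_1g(\emptyset)=1,\qquad\partial_1g([m]\setminus1)=0,\qquad\partial_ig(\emptyset)=0\quad(i\ge2).\]
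This representative lies in $\Pi(\bl)$, and it is the only element of $L(g)$ that satisfies the displayed equations. So it is a vertex.
\end{proof}

The next proof estimates the volume of a root polytope in the sense of Postnikov \cite{Po}, although we phrase it in terms of flows.

\begin{prop}\label{prop:generic}
There are slope bounds $\bl$ on $[m]$ for which $\Pi(\bl)$ has at least $(4-o(1))^{2^m}$ vertices as $m\to\infty$.
\end{prop}

\begin{proof}
Put $N=2^m$. Assign distinct powers of two $\ell_e$ to the edges $e=(S,S\cup i)$ of the $m$-cube, and let
\[\Gamma=\{\gamma\colon2^{[m]}\to\R\mid\gamma(\emptyset)=0\text{ and }\partial_i\gamma(S)\le\ell_{(S,S\cup i)}\text{ for all edges}\}.\]
This is a nonempty pointed polyhedron. At each vertex, the edges on which equality holds form a connected spanning subgraph. This subgraph is a tree, because no nontrivial signed sum of the $\ell_e$ vanishes.

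Let $M$ be a large integer, and put $l_i(S)=\ell_{(S,S\cup i)}-M|S|$. Then $\bl$ is a slope bound. For every vertex $\gamma$ of $\Gamma$, the function $\gamma(S)-M\binom{|S|}2$ is submodular, and hence it is a vertex of $\Pi(\bl)$. So it suffices to bound from below the number $v$ of vertices of $\Gamma$.

\emph{Step 1: vertices and flows.} A \emph{flow} $z$ assigns a nonnegative number $z_e$ to each edge. Its \emph{size} is $\sum_ez_e$, and its \emph{boundary} is the vector $y\in\R^N$ given by
\[y=\sum_{e=(S,S\cup i)}z_e(\be_{S\cup i}-\be_S).\]
The size equals $\sum_S|S|\,y_S$, so it depends only on the boundary. Let $\cY_t$ be the set of boundaries of integer flows of size at most $t$.

For $y\in\cY_t$, the linear function $\gamma\mapsto y\cdot\gamma$ is bounded above on $\Gamma$, so it attains its maximum at a vertex. By linear programming duality, $y$ is the boundary of a flow supported on the tree of that vertex. This flow is integral because its support is a forest, and its size is at most $t$. Therefore
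\begin{equation}\label{eq:trees}
|\cY_t|\le v\binom{t+N}N.
\end{equation}

\emph{Step 2: a random vector is close to a boundary.} Fix $\mu>1$. In what follows, asymptotic notation refers to $m\to\infty$ with $\mu$ fixed. Let $x\in\Z^N$ have independent coordinates with
\[\Pr(x_S=j)=\Pr(x_S=-j)=\frac1{2\mu}\Big(1-\frac1\mu\Big)^{j-1}\qquad(j\ge1).\]
The positive and negative parts $x_S^+$ and $x_S^-$ both have mean $\mu/2$. Define a flow by
\[z_{(S,S\cup i)}=\frac4{m\mu}\,x_S^-\,x_{S\cup i}^+.\]
Its boundary is given by $y_S=\beta_Sx_S^+-\alpha_Sx_S^-$, where
\[\alpha_S=\frac4{m\mu}\sum_{i\notin S}x_{S\cup i}^+,\qquad\beta_S=\frac4{m\mu}\sum_{i\in S}x_{S\setminus i}^-.\]
The variables $\alpha_S$ and $\beta_S$ are independent of $x_S$. They have means $2(m-|S|)/m$ and $2|S|/m$, and variances $O(1/m)$. The average of $\big|2|S|/m-1\big|$ over all $S$ is $O(m^{-1/2})$, so the expectation of $\|x-y\|_1$ is $O(Nm^{-1/2})$. By the inequalities of Markov and Chebyshev, with probability $1-o(1)$ we have
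\begin{equation}\label{eq:typical}
\|x-y\|_1\le Nm^{-1/4}\qquad\text{and}\qquad\big|\|x\|_1-\mu N\big|\le Nm^{-1/4}.
\end{equation}

\emph{Step 3: rounding.} The flow $z$ uses only edges that go from a set with $x_S<0$ to a set with $x_S>0$. Call a flow on these edges \emph{admissible} if the total on the edges at each $S$ is at most $|x_S|$. The size of $z$ is $\|y\|_1/2$, and $z$ can be made admissible by decreasing its size by at most $\|x-y\|_1$. So some admissible flow has size at least $\frac12\|x\|_1-\frac32\|x-y\|_1$.

The incidence matrix of a bipartite graph is totally unimodular, so there is also an admissible integer flow $z'$ of at least this size. Its size is at most $\frac12\|x\|_1$, and its boundary $y'$ satisfies
\[\|x-y'\|_1=\|x\|_1-2\sum_ez'_e\le3\|x-y\|_1.\]
Thus every $x$ satisfying \eqref{eq:typical} is within $\ell_1$-distance $o(N)$ of $\cY_t$, for an integer $t=(\mu/2+o(1))N$ that does not depend on $x$.

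\emph{Step 4: counting.} An outcome $x$ has probability $(2\mu)^{-N}(1-1/\mu)^{\|x\|_1-N}$. We have $(\mu-1)\ln\frac\mu{\mu-1}\ge1-\frac1\mu$, so under \eqref{eq:typical} this probability is at most $(2\mu e^{1-1/\mu}-o(1))^{-N}$. Hence at least $(2\mu e^{1-1/\mu}-o(1))^N$ outcomes satisfy \eqref{eq:typical}. There are only $e^{o(N)}$ integer vectors of $\ell_1$-norm $o(N)$, so the same lower bound holds for $|\cY_t|$.

Since $\binom{t+N}N\le(e(t+N)/N)^N$, inequality \eqref{eq:trees} now gives
\[\liminf_{m\to\infty}v^{1/N}\ge\frac{2\mu e^{1-1/\mu}}{e(\mu/2+1)}=\frac{4\mu e^{-1/\mu}}{\mu+2}.\]
The right side tends to $4$ as $\mu\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau=\liminf2^{-n}\log_2t_n$. Proposition \ref{prop:upper} gives $\tau\le3$. Theorem \ref{thm:transfer} and Proposition \ref{prop:self} give
\[\tau\ge2^{-m}\log_2t_m-2^{-m}\log_2m\qquad\text{for every }m\ge3.\]
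Taking the upper limit over $m$ shows that $2^{-n}\log_2t_n$ converges to $\tau$. Theorem \ref{thm:transfer} and Proposition \ref{prop:generic} give $\tau\ge2$.

Any two submodular functions on $[n]$ form a stack without ties over a one-element set. The tight squares of the function in Lemma \ref{lem:glue} determine those of both fibers, so $\nu_{n+1}\ge\nu_n^2$. Thus $2^{-n}\log_2\nu_n$ is nondecreasing. It is at most $4$ by Proposition \ref{prop:upper}, and its limit is at least $\tau$ because $\nu_n\ge t_n$.
\end{proof}

\section{Edge lengths}\label{sec:edges}

To obtain very unequal edge lengths, we double a scale repeatedly along a long path in $2^Y$. We use Evdokimov's theorem on the snake-in-the-box problem \cite{Ev} (see also \cite{Wo}): there is a constant $c_0>0$ such that, for all large $k$, the $k$-cube contains an induced path with at least $c_02^k$ edges.

\begin{ex}\label{ex:pq}
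By Lemma \ref{lem:trunc}, the following functions on $[4]$ are extreme:
\[p(S)=\min(|S|,1),\qquad q(S)=\min\big(2\cdot\one_4(S)+|S\cap[3]|,\,2\big).\]
For $|S|=0,1,2,3$, the values of $\partial_4p(S)$ are $1,0,0,0$, and those of $\partial_4q(S)$ are $2,1,0,0$. Therefore
\[\partial_4(p+\one_4)\ge\partial_4q\ge\partial_4(2p).\]
The first inequality is an equality for $|S|=0,1$, and the second for $|S|=0,2,3$. In both cases, equality holds at two sets on which $\partial_4q$ takes different values.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:size}]
The upper bound is part of Proposition \ref{prop:upper}. For the lower bound, take $m=4$, $|Y|=n-4$ and $X=\emptyset$. Let $A_0,\dots,A_\ell$ be an induced path in $2^Y$ with $\ell\ge c_02^{n-4}$. Call its $j$th edge \emph{rising} if $A_{j-1}\lessdot A_j$. At least $(\ell-n)/2$ edges are rising, so some residue class of indices modulo $3$ contains $u\ge(\ell-n)/6$ rising edges. Call these edges \emph{switches}. Give the label $4$ to all edges in this residue class, and the labels $1$ and $2$ to the edges in the other two classes.

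For $i\in[4]$, put $h_i(A)=-2|A|+\eta_i(A)$. Here $\eta_i(A)=-1$ if $A$ is the smaller end of an edge labeled $i$, $\eta_i(A)=1$ if it is the larger end of such an edge, and $\eta_i(A)=0$ otherwise. Then $h_i$ is nonincreasing, and $A\lessdot A^+$ is an $i$-tie if and only if $\eta_i(A)=-1$ and $\eta_i(A^+)=1$. The path is induced, and the indices of edges with the same label differ by at least three. So the $i$-ties are exactly the edges labeled $i$.

Let $g_A=0$ off the path. Along the path, let the fibers run through the sequence
\[p,\ q,\ 2p,\ 2q,\ 4p,\ 4q,\ \dots,\]
moving to the next term at each switch and staying the same on all other edges. At each switch from $2^ap$ to $2^aq$, add $2^a\one_4$ to the fiber at the smaller end. This affects no other tie, since that end lies on only one edge labeled $4$.

On an edge labeled $i$ that is not a switch, the two fibers have the same $\partial_i$, and it is nonconstant. The switches are covered by Example \ref{ex:pq}. So we have a stack, and every edge of the path satisfies the hypothesis of Corollary \ref{cor:scale}.

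Let $f$ be given by Lemma \ref{lem:glue}, and let $\psi\in L(f)$. The fibers on the path are extreme, so $\psi_{A_j}\equiv\lambda_jg_{A_j}$ for each $j$. By Corollary \ref{cor:scale}, all the $\lambda_j$ are equal. Lemma \ref{lem:extract} now gives an extreme function $f'$ with $f'_{A_j}\equiv g_{A_j}$ for all $j$. The fiber over $A_0$ has a square of value $1$, and the fiber over $A_\ell$ has a square of value at least $2^{\lfloor u/2\rfloor}$. Hence
\[\log_2\kappa_n\ge\frac{c_02^{n-4}-n}{12}-1.\qedhere\]
\end{proof}

\section{Connection to polymatroids and conditional independence}

\subsection{Polymatroids}
A polymatroid rank function on $[n]$ is a nondecreasing submodular function $f$ with $f(\emptyset)=0$. It is determined by its class in $\C_n$ and the $n$ numbers $\partial_if([n]\setminus i)$, which can be any nonnegative reals. So the cone of polymatroid rank functions is linearly isomorphic to $\C_n\times\R^n_{\ge0}$. Its symmetric part, which gives the parking function polytopes, is a simplicial cone with $n$ rays \cite{LT}. For the whole cone we obtain the following.

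\begin{cor}
The cone of polymatroid rank functions on $[n]$ has $2^{(\tau+o(1))2^n}$ rays. For all large $n$, it has a ray on which every nonzero integer-valued function gives some element rank at least $2^{c2^n}$.
\end{cor}

\begin{proof}
The number of rays is $t_n+n$. Choose a ray whose class in $\C_n$ attains $\kappa_n$, and let $f$ be a nonzero integer-valued function on it. Each nonzero $\delta_\sigma f$ is at least $1$, so some square satisfies $\delta_{(ij|S)}f\ge\kappa_n$. Finally, $\delta_{(ij|S)}f\le\partial_if(S)\le f(\{i\})$.
\end{proof}

\subsection{Conditional independence}
If a tight square $(ij|S)$ is read as the statement that $i$ and $j$ are independent given $S$, then the faces of $\C_n$ correspond to the structural conditional independence models on $n$ variables. Equivalently, they correspond to the submodular rank tests of \cite{MPSSW}. By Theorem \ref{thm:main} and Proposition \ref{prop:upper}, the number of these models lies between $4^{(1-o(1))2^n}$ and $16^{2^n}$.

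\end{document}
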